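\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{A Linear Lower Bound for Deterministic Sketches of\\ Spanning Trees and Connectivity Certificates}
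\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every deterministic distributed sketching algorithm that outputs a spanning tree of an $n$-vertex graph needs messages of $\Omega(n)$ bits. Sending the entire graph is therefore optimal up to a constant factor, which answers the asymptotic form of a question of Holm, King, Thorup, Zamir, and Zwick (FOCS'19). The best published lower bound was $\Omega(n^{1/3})$, due to Robinson and Tan (2026). Our bound holds for the average message length, for zero-error randomized algorithms, and for inputs promised to be $\lfloor n/3\rfloor$-edge-connected. As a result, the deterministic sketching complexity of \emph{$k$-connectivity certificates} is $\Theta(n)$ for every $1\le k\le n/3$.
\end{abstract}

\section{Introduction}

A spanning tree is the simplest evidence that a graph is connected. We ask how much the vertices of a graph must communicate, in one round and without randomness, for an observer to produce this evidence.

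\begin{definition}[Distributed Sketching]
The input is a simple undirected graph on the vertex set $[n]$. Each vertex knows $n$, its own name, and the names of its neighbors, and sends one binary string to a referee. The referee computes the output from the $n$ strings, knowing who sent each. An algorithm is \emph{deterministic} if nobody uses randomness. It is \emph{zero-error} if all parties share a random string, on which the message lengths may depend, and the output is correct for every value of that string.
\end{definition}

Spanning trees are the first case of the \emph{$k$-connectivity certificates} studied by Sawettamalya and Yu~\cite{SY25}. For a $k$-edge-connected input, such a certificate is a $k$-edge-connected spanning subgraph. For any other input, it is a cut with fewer than $k$ edges together with the list of those edges.

\begin{problem}[Deterministic Connectivity Certificates]
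\label{prob:main}
Determine the message length that a deterministic distributed sketching algorithm needs to output a spanning tree or, more generally, a $k$-connectivity certificate.
\end{problem}

Randomized algorithms that may err do very well on these tasks. With shared randomness, the sketch of Ahn, Guha, and McGregor~\cite{AGM12} yields a spanning forest from messages of $O(\log^3 n)$ bits. Nelson and Yu~\cite{NY19} proved this optimal, and Yu~\cite{Yu21} extended their bound to deciding connectivity. For general $k$, messages of $O(\log^2 n\cdot\max\{k,\log n\log k\})$ bits suffice~\cite{SY25}. With private randomness only, Holm, King, Thorup, Zamir, and Zwick~\cite{HKTZZ19} obtain a spanning forest from messages of $O(\sqrt n\log n)$ bits.

The best known deterministic algorithm sends the whole graph. Each pair of vertices is reported by one of its two members, at a cost of $\lfloor n/2\rfloor$ bits per vertex. Holm et al.~\cite{HKTZZ19} asked whether this is optimal, and the deterministic complexity of connectivity also appears among the open problems of~\cite{SY25}. Robinson and Tan~\cite{RT26b} recently proved the first polynomial lower bound, $\Omega(n^{1/3})$, both for finding a spanning tree and for deciding connectivity. Holm and Lolck~\cite{HL26} then showed that $n/3+O(\log n)$ bits suffice to recover the connected components, although their algorithm does not produce a spanning forest.

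\paragraph{Our Contributions.} We resolve Problem~\ref{prob:main} up to a constant factor.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$. Suppose that a deterministic distributed sketching algorithm outputs a spanning tree of every $\lfloor n/3\rfloor$-edge-connected graph on $n$ vertices. Then, on some such graph, its messages have total length at least $cn^2$. The same bound holds for the expected total length of a zero-error algorithm.
\end{theorem}

These inputs are especially easy for algorithms that may err. If every vertex privately samples $O(\log n)$ of its edges, then the sampled edges connect the graph with probability at least $1/2$~\cite{HKTZZ19}.

A referee who knows a connected spanning subgraph can extract a spanning tree from it. Hence Theorem~\ref{thm:main} applies to spanners of any finite stretch, to cut sparsifiers that are reweighted subgraphs, and to connectivity certificates.

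\begin{corollary}
For every $1\le k\le n/3$, the optimal message length of a deterministic distributed sketching algorithm for $k$-connectivity certificates is $\Theta(n)$. This remains true if the input is promised to be $k$-edge-connected.
\end{corollary}

Our proof needs the referee to name edges, so it gives no new bound for merely deciding connectivity. The constant $c$ that we obtain is also very small. We return to both points in Section~\ref{sec:open}.

\subsection{Brief description of our proof}

\paragraph{Previous Approaches.} The central difficulty in this model is that each edge is seen by two players. The constructions of~\cite{NY19,Yu21,RT26b} handle it by making the two endpoints very unequal. Many \emph{centers} each have a few important edges, hidden among edges to private neighbors. All important edges end in one small set of shared vertices. The centers are fooled one at a time, and the shared vertices are dismissed because together they send fewer bits than there are centers.

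This method cannot reach a linear bound. Fooling a center that sends $s$ bits takes roughly $s$ shared vertices, and these send $s^2$ bits in total. For $s$ close to $n$, both endpoints of the important edges have to be fooled simultaneously.

\paragraph{Our Approach.} We find two graphs that produce identical messages but cross some cut with \emph{disjoint} sets of edges. Such graphs have no spanning tree in common.

The crossing edges lie in $A\times B$, where $|A|=|B|=\Theta(n)$. If $o(n^2)$ bits are sent, the pigeonhole principle gives distinct edge sets $X,X'\subseteq A\times B$ with the same messages. For messages that are linear functions of the neighborhoods, we could cancel the common edges and use $X\setminus X'$ and $X'\setminus X$. General messages do not allow this. For example, a vertex may announce its smallest neighbor.

To obtain a substitute for cancellation, we give every vertex of $A\cup B$ many random neighbors on its own side of the cut. They are of two kinds. Edges to \emph{frozen} neighbors are the same in both graphs, while edges to \emph{free} neighbors are sampled independently for each graph. Let $K(Y,Y')$ be, roughly, the probability that the graphs with crossing edges $Y$ and $Y'$ produce the same messages. Each kind of neighbor gives $K$ one useful property.
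\begin{enumerate}
\item To its endpoints, a crossing edge present in both graphs looks like an edge to a frozen neighbor. Averaging a bounded function over all but a few randomly chosen variables leaves little weight on high degrees. Thus $K(Y\cup C,Y'\cup C)$ is extremely close to a low-degree polynomial in $C$, and common edges can be removed by \emph{interpolation}.
\item Averaging over the edges to free neighbors makes $K$ close to a matrix of low rank.
\end{enumerate}
Together, these properties show that the matrix with entries $K(X\setminus X',X'\setminus X)$ is also close to low rank. Its diagonal entries all equal $K(\emptyset,\emptyset)$, a collision probability that is relatively large when messages are short. Such a matrix cannot be diagonal, and a nonzero entry off the diagonal gives the two graphs. Shared edges cause no difficulty, because we measure degree by a norm that is submultiplicative however the variables of the factors overlap.

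Hiding important edges among other edges by naming the vertices at random is an idea from~\cite{NY19,Yu21}. Robinson and Tan~\cite{RT26b} use it to move the common part of two colliding neighborhoods into the private neighbors of a single center. Our last step is an instance of the principle that a perturbed identity matrix has high rank~\cite{Alon09}. Applying such a bound to a matrix indexed by differences is in the spirit of Croot, Lev, and Pach~\cite{CLP17}.

\subsection{Other related works}

The model was introduced by Becker et al.~\cite{BMNRST11}. They proved deterministic lower bounds for subgraph detection and diameter by reconstructing the input graph from the messages, and noted that this method does not apply to connectivity. Separations between deterministic, private-coin, and public-coin algorithms appear in~\cite{BMRT14}. Assadi, Kol, and Oshman~\cite{AKO20} proved polynomial lower bounds for maximal matching and maximal independent set. Robinson and Tan~\cite{RT26a} proved a deterministic $\Omega(k)$ lower bound for deciding $k$-edge-connectivity, for superconstant $k=O(\sqrt n)$.

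Deterministic algorithms become much stronger in neighboring models. With $r$ rounds of broadcast, connectivity can be solved with messages of $O(n^{1/r}\log n)$ bits~\cite{MT16}. An encoder that sees the whole graph can build a deterministic fault-tolerant connectivity oracle of subquadratic size~\cite{PT26}.

\section{Useful Tool: A Weighted Fourier Norm}
\label{sec:norm}

We need a quantitative way to say that a function is close to a low-degree polynomial. Our functions take values in finite-dimensional real inner product spaces. In particular, they may be matrix-valued, in which case $\|\cdot\|$ is the Frobenius norm and $\otimes$ is the Kronecker product. A random subset of a set is uniform among all its subsets unless we say otherwise.

\begin{definition}[Weighted Fourier Norm]
Let $U$ be a finite set, $\cH$ an inner product space, and $F:2^U\to\cH$. For $I\subseteq U$, let $\chi_I(X)=(-1)^{|I\cap X|}$ and $\widehat F(I)=\E_{X\subseteq U}[\chi_I(X)F(X)]$. For $\lambda\ge1$, define
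\[
\|F\|_\lambda=\sum_{I\subseteq U}\lambda^{|I|}\,\|\widehat F(I)\| .
\]
\end{definition}

This is a norm, and it does not change when we add variables on which $F$ does not depend. We use three further properties.

\begin{lemma}
\label{lem:norm}
Let $\lambda\ge3$ and $F:2^U\to\cH$.
\begin{enumerate}
\item \emph{(Products.)} For every $F':2^U\to\cH'$, the pointwise tensor product satisfies $\|F\otimes F'\|_\lambda\le\|F\|_\lambda\|F'\|_\lambda$.
\item \emph{(Averaging.)} Suppose that $\|F(X)\|\le1$ for all $X$. Let $W$ be a uniformly random $w$-element subset of $U$, where $|U|\ge\lambda^2w$. Define $F_W:2^W\to\cH$ by $F_W(X)=\E_{X'\subseteq U\setminus W}F(X\cup X')$. Then
\[
\E_W\|F_W\|_\lambda\le2^{w/2}.
\]
\item \emph{(Interpolation.)} For all $X_0,X_1\subseteq U$ and every integer $d\ge0$,
\[
\Bigg\|F(X_1)-\sum_{\substack{J\subseteq I\subseteq X_0\sd X_1\\ |I|\le d}}(-1)^{|I\setminus J|}F(X_0\sd J)\Bigg\|\le\Big(\frac3\lambda\Big)^d\|F\|_\lambda ,
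\]
where the sum is over pairs $(I,J)$.
\end{enumerate}
\end{lemma}

The lemma uses only standard Fourier analysis on the cube~\cite{OD14}. Its second part is a variant of the usual calculation for random restrictions~\cite{LMN93}. Section~\ref{sec:lb} relies on the statement alone.

\subsection{Proof of Lemma~\ref{lem:norm}}

Recall that $F=\sum_I\chi_I\widehat F(I)$ and that $\sum_I\|\widehat F(I)\|^2=\E_X\|F(X)\|^2$.

\paragraph{Products.} We have $F\otimes F'=\sum_{I,I'}\chi_{I\sd I'}\,\widehat F(I)\otimes\widehat{F'}(I')$. The bound follows from the triangle inequality, since $|I\sd I'|\le|I|+|I'|$ and $\|x\otimes x'\|=\|x\|\|x'\|$.

\paragraph{Averaging.} For $I\subseteq W$ we have $\widehat{F_W}(I)=\widehat F(I)$. The Cauchy--Schwarz inequality gives
\[
\|F_W\|_\lambda^2\le2^w\sum_{I\subseteq W}\lambda^{2|I|}\|\widehat F(I)\|^2 .
\]
A fixed set $I$ is contained in $W$ with probability at most $(w/|U|)^{|I|}\le\lambda^{-2|I|}$. Therefore $\E_W\|F_W\|_\lambda^2\le2^w\sum_I\|\widehat F(I)\|^2\le2^w$, and the bound follows by Jensen's inequality.

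\paragraph{Interpolation.} Let $\Delta_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}F(X_0\sd J)$. By M\"obius inversion, $F(X_1)=\sum_{I\subseteq X_0\sd X_1}\Delta_I$. The error is therefore at most $\sum_{|I|>d}\|\Delta_I\|$. For a character $\chi_H$,
\[
\sum_{J\subseteq I}(-1)^{|I\setminus J|}\chi_H(X_0\sd J)=\chi_H(X_0)\prod_{i\in I}\big(\chi_H(\{i\})-1\big)=\chi_H(X_0)\,(-2)^{|I|}\,\one[I\subseteq H].
\]
Hence $\|\Delta_I\|\le2^{|I|}\sum_{H\supseteq I}\|\widehat F(H)\|$. Since $\sum_{I\subseteq H}2^{|I|}=3^{|H|}$, we conclude that
\[
\sum_{|I|>d}\|\Delta_I\|\le\sum_{|H|>d}3^{|H|}\|\widehat F(H)\|\le(3/\lambda)^d\,\|F\|_\lambda .
\]

\section{Our Lower Bound}
\label{sec:lb}

We now prove Theorem~\ref{thm:main}. Throughout, $n$ is sufficiently large. Fix the constants $\lambda=3\cdot2^{2^{18}}$ and $q=\lambda^2$, and set
\[
m=\Big\lfloor\frac{n}{6(2q+1)}\Big\rfloor,\qquad N=m^2,\qquad D=2^{N/500}.
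\]
Note that $N=\Theta(n^2)$. We regard a deterministic algorithm as specifying a message for every vertex and every possible neighborhood. Neighborhoods that never occur in a promised input are assigned the empty message.

\subsection{Instance description}

Fix a partition of $[n]$ into four sets $V_A,V_B,Z_A,Z_B$ with
\[
|V_A|=|V_B|=(2q+1)m\qquad\text{and}\qquad|Z_A|,|Z_B|\ge\lfloor n/3\rfloor .
\]
A \emph{layout} consists of partitions $V_A=A\cup A_1\cup A_2$ and $V_B=B\cup B_1\cup B_2$, where $|A|=|B|=m$ and the other four parts have size $qm$. In a random layout, the two partitions are uniform and independent.

We call the vertices of $A\cup B$ \emph{active}, those of $A_1\cup B_1$ \emph{free}, those of $A_2\cup B_2$ \emph{frozen}, and those of $Z_A\cup Z_B$ \emph{anchors}. The anchors serve only to make the graphs highly connected. Write $\cE=A\times B$, so that $|\cE|=N$.

\begin{table}[H]
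\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{center}\textbf{The graph $G(Y,T,R)$ for a given layout}\end{center}
The vertices are split into the two sides
\[
S=A\cup B_1\cup B_2\cup Z_A\qquad\text{and}\qquad\overline S=B\cup A_1\cup A_2\cup Z_B .
\]
The graph has exactly the following edges.
\begin{itemize}
\item Each anchor is adjacent to every other vertex on its own side.
\item The edges crossing $(S,\overline S)$ form the set $Y\subseteq\cE$. For an active vertex $u$, we write $Y_u$ for its set of neighbors along $Y$.
\item The tuple $T=(T_u)_{u\in A\cup B}$ lists the free neighbors of each active vertex. Here $T_u\subseteq B_1$ for $u\in A$, and $T_u\subseteq A_1$ for $u\in B$.
\item The tuple $R=(R_u)_{u\in A\cup B}$ lists the frozen neighbors of each active vertex. Here $R_u\subseteq B_2$ for $u\in A$, and $R_u\subseteq A_2$ for $u\in B$.
\end{itemize}
\smallskip
\end{minipage}}
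\caption{The graphs used in the lower bound. Random tuples $T$ and $R$ are always uniform and independent.}
\end{table}

Let $\msg(G)$ denote the tuple of messages that the vertices of $V_A\cup V_B$ send on input $G$. The main step of the proof is the following lemma, which does not assume that the algorithm is correct.

\begin{lemma}
\label{lem:collision}
Fix any deterministic algorithm. At least half of all layouts have the following property. If some value of $\msg(G(\emptyset,T,R))$ has probability at least $1/D$ over random $T$ and $R$, then there are disjoint sets $Y,Y'\subseteq\cE$, each of size at least $N/8$, and tuples $T,T',R$ such that every vertex sends the same message in $G(Y,T,R)$ as in $G(Y',T',R)$.
\end{lemma}

We prove the lemma in Sections~\ref{sec:measure} and~\ref{sec:find}, and deduce the theorem in Section~\ref{sec:finish}.

\subsection{Measuring collisions}
\label{sec:measure}

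\paragraph{One active vertex.} We give the definitions for vertices of $V_A$. Those for $V_B$ are obtained by exchanging the letters $A$ and $B$.

For $u\in V_A$ and $X\subseteq V_B$, let $f_u(X)$ be the message of $u$ when its neighborhood is $X\cup Z_A$. The function $f_u$ does not depend on the layout. If $u$ is active, then its message in $G(Y,T,R)$ is $f_u(Y_u\cup T_u\cup R_u)$.

For $X\subseteq V_B\setminus B_2$, define a vector $\phi_u(X)$ whose coordinates are indexed by a set $r\subseteq B_2$ and a message $\mu$ in the range of $f_u$:
\[
\phi_u(X)_{r,\mu}=2^{-qm/2}\cdot\one[f_u(X\cup r)=\mu].
\]
These are unit vectors, and they depend on the layout only through $B_2$. Their inner products are collision probabilities:
\begin{equation}
\label{eq:local}
\langle\phi_u(X),\phi_u(X')\rangle=\Pr_{r\subseteq B_2}\big[f_u(X\cup r)=f_u(X'\cup r)\big].
\end{equation}

We associate two kinds of functions with $u\in A$. The first is matrix-valued:
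\[
\rho_u(y)=\E_{t\subseteq B_1}\big[\phi_u(y\cup t)\,\phi_u(y\cup t)^\top\big]\qquad\text{for }y\subseteq B.
\]
The second is defined for each pair of disjoint sets $y,y'\subseteq B$ and each pair $t,t'\subseteq B_1$:
\[
g_u^{y,y',t,t'}(z)=\big\langle\phi_u(y\cup z\cup t),\,\phi_u(y'\cup z\cup t')\big\rangle\qquad\text{for }z\subseteq B\setminus(y\cup y').
\]
Finally, let
\[
\alpha_u=\|\rho_u\|_\lambda\qquad\text{and}\qquad\beta_u=\sum_{\substack{y,y'\subseteq B\\ y\cap y'=\emptyset}}\E_{t,t'\subseteq B_1}\big\|g_u^{y,y',t,t'}\big\|_\lambda .
\]
Call a layout \emph{good} if $\alpha_u\le8^m$ and $\beta_u\le8^m$ for every $u\in A\cup B$.

\begin{claim}
\label{clm:good}
A random layout is good with probability at least $1/2$.
\end{claim}

\begin{proof}
Condition on the partition of $V_A$ and fix $u\in A$. The partition of $V_B$ is still uniform.

To bound $\alpha_u$, condition also on $B_2$. Let $U=V_B\setminus B_2$ and $F(X)=\phi_u(X)\phi_u(X)^\top$ for $X\subseteq U$. This function is now fixed, and all its values have Frobenius norm one. The set $B$ is a uniform $m$-element subset of $U$, where $|U|\ge\lambda^2m$, and $\rho_u=F_B$. Lemma~\ref{lem:norm}(2) gives $\E\,\alpha_u\le2^{m/2}$.

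To bound $\beta_u$, note that $\beta_u=3^m\,\E_{y,y',t,t'}\|g_u^{y,y',t,t'}\|_\lambda$, where $(y,y')$ is uniform among the $3^m$ ordered pairs of disjoint subsets of $B$. This time, condition on $B_1,y,y',t,t'$. Let $U=V_B\setminus(B_1\cup y\cup y')$ and
\[
F(X)=\one\big[f_u(y\cup t\cup X)=f_u(y'\cup t'\cup X)\big]\qquad\text{for }X\subseteq U.
\]
Again $F$ is fixed. Under the conditioning, $W=B\setminus(y\cup y')$ is a uniform subset of $U$ of size $w=m-|y|-|y'|$. Its complement in $U$ is $B_2$, so $|U|\ge qm\ge\lambda^2w$. By \eqref{eq:local} we have $g_u^{y,y',t,t'}=F_W$. Lemma~\ref{lem:norm}(2) therefore gives $\E\,\beta_u\le3^m2^{m/2}$.

The same bounds hold for $u\in B$. Hence $\E\sum_{u\in A\cup B}(\alpha_u+\beta_u)\le4m(3\sqrt2)^m\le8^m/2$, and Markov's inequality completes the proof.
\end{proof}

\paragraph{All vertices together.} We show that every good layout has the property in Lemma~\ref{lem:collision}. Fix a good layout, and suppose that $\msg(G(\emptyset,T,R))$ takes a value $\tau$ with probability at least $1/D$.

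The messages of the free vertices depend only on $T$. Let $\cT$ be the set of tuples $T$ for which these messages agree with $\tau$. For $Y,Y'\subseteq\cE$, define
\[
\phi(Y,T)=\bigotimes_{u\in A\cup B}\phi_u(Y_u\cup T_u),\qquad v(Y)=\E_T\big[\one[T\in\cT]\,\phi(Y,T)\big],\qquad K(Y,Y')=\langle v(Y),v(Y')\rangle .
\]

\begin{claim}
\label{clm:kernel}
If $K(Y,Y')\ne0$, then there are $T,T',R$ such that every vertex sends the same message in $G(Y,T,R)$ as in $G(Y',T',R)$. Moreover, $K(\emptyset,\emptyset)\ge D^{-2}$.
\end{claim}

\begin{proof}
Sample $T,T',R$ independently. The sets $R_u$ are independent across $u$. So by \eqref{eq:local}, $K(Y,Y')$ is the probability of the following event: both $T$ and $T'$ lie in $\cT$, and every active vertex sends the same message in $G(Y,T,R)$ as in $G(Y',T',R)$.

On this event the free vertices also send the same messages, by the definition of $\cT$. Frozen vertices and anchors have identical neighborhoods in the two graphs. This proves the first statement.

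For $Y=Y'=\emptyset$, the event occurs whenever $\msg$ equals $\tau$ on both graphs. By Jensen's inequality,
\[
K(\emptyset,\emptyset)\ge\E_R\Big[\Pr_T\big[\msg(G(\emptyset,T,R))=\tau\big]^2\Big]\ge D^{-2}.\qedhere
\]
\end{proof}

Next we combine the local norm bounds. For $Y\subseteq\cE$, let
\[
\rho(Y)=\E_T\big[\phi(Y,T)\,\phi(Y,T)^\top\big]=\bigotimes_{u\in A\cup B}\rho_u(Y_u),
\]
where the second equality holds because the sets $T_u$ are independent. Each $\rho(Y)$ is positive semidefinite with trace one. For disjoint $Y,Y'\subseteq\cE$, let
\[
K_{Y,Y'}(C)=K(Y\cup C,\,Y'\cup C)\qquad\text{for }C\subseteq\cE\setminus(Y\cup Y').
\]

\begin{claim}
\label{clm:global}
We have $\|\rho\|_\lambda\le2^{6N}$, and $\|K_{Y,Y'}\|_\lambda\le2^{6N}$ for all disjoint $Y,Y'\subseteq\cE$.
\end{claim}

\begin{proof}
We view a function of $Y_u$ as a function of $Y$ that depends only on the pairs containing $u$. This does not change its norm. By Lemma~\ref{lem:norm}(1),
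\[
\|\rho\|_\lambda\le\prod_{u\in A\cup B}\alpha_u\le(8^m)^{2m}=2^{6N}.
\]
For the second bound, expand
\[
K_{Y,Y'}(C)=\E_{T,T'}\Big[\one[T,T'\in\cT]\prod_{u\in A\cup B}g_u^{Y_u,Y'_u,T_u,T'_u}(C_u)\Big].
\]
The indicator does not depend on $C$ and is at most one. The triangle inequality and Lemma~\ref{lem:norm}(1) give
\[
\|K_{Y,Y'}\|_\lambda\le\E_{T,T'}\prod_u\big\|g_u^{Y_u,Y'_u,T_u,T'_u}\big\|_\lambda=\prod_u\E_{T_u,T'_u}\big\|g_u^{Y_u,Y'_u,T_u,T'_u}\big\|_\lambda\le\prod_u\beta_u\le2^{6N}.\qedhere
\]
\end{proof}

\subsection{Finding a collision with disjoint crossing edges}
\label{sec:find}

We will interpolate with degree $d=\lfloor\gamma N\rfloor$, where $\gamma=2^{-14}$. Let $\cP$ be the set of pairs $(I,J)$ with $J\subseteq I\subseteq\cE$ and $|I|\le d$. Then
\begin{equation}
\label{eq:pairs}
|\cP|\le2^d\sum_{i\le d}\binom Ni\le(2e/\gamma)^{\gamma N}\le2^{17\gamma N}\le D .
\end{equation}
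Since $d\ge N/2^{15}$ and $3/\lambda=2^{-2^{18}}$, the interpolation error for each function in Claim~\ref{clm:global} is at most
\begin{equation}
\label{eq:error}
(3/\lambda)^d\cdot2^{6N}\le2^{-8N}\cdot2^{6N}=2^{-2N}=:\eta .
\end{equation}

Our first use of interpolation shows that all $2^N$ vectors $v(Y)$ lie near a single subspace of small dimension.

\begin{claim}
\label{clm:lowdim}
There is a subspace $\cV$ of dimension at most $D^5$ with the following property. For every $Y\subseteq\cE$, the decomposition $v(Y)=v_1(Y)+v_2(Y)$ with $v_1(Y)\in\cV$ and $v_2(Y)\perp\cV$ satisfies $\|v_2(Y)\|^2\le2D^{-4}$.
\end{claim}

\begin{proof}
Let $\Sigma=\sum_{(I,J)\in\cP}\rho(J)$. This matrix is positive semidefinite, and $\tr\Sigma=|\cP|\le D$ by \eqref{eq:pairs}. Let $\cV$ be the span of its eigenvectors with eigenvalue greater than $D^{-4}$. Then $\dim\cV\le D^5$.

Apply Lemma~\ref{lem:norm}(3) to $\rho$ with $X_0=\emptyset$ and $X_1=Y$. By \eqref{eq:error}, the matrix $\rho(Y)$ differs from
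\[
\sum_{(I,J)\in\cP:\ I\subseteq Y}(-1)^{|I\setminus J|}\rho(J)
\]
by at most $\eta$ in Frobenius norm, and hence in operator norm. Every $\rho(J)$ is positive semidefinite, so $x^\top\rho(Y)x\le x^\top\Sigma x+\eta\|x\|^2$ for every vector $x$. On the other hand, Jensen's inequality gives
\[
\langle x,v(Y)\rangle^2\le\E_T\langle x,\phi(Y,T)\rangle^2=x^\top\rho(Y)x .
\]
Now take $x=v_2(Y)$. Since $x\perp\cV$, we have $\langle x,v(Y)\rangle=\|x\|^2$ and $x^\top\Sigma x\le D^{-4}\|x\|^2$. Thus $\|x\|^4\le(D^{-4}+\eta)\|x\|^2$. The claim follows because $\eta\le D^{-4}$.
\end{proof}

To make both sets of crossing edges large, we draw them from the differences of the following family.

\begin{claim}
\label{clm:family}
There is a family $\cX$ of $h=\lceil2^{N/64}\rceil$ subsets of $\cE$ such that $|X\setminus X'|\ge N/8$ for all distinct $X,X'\in\cX$.
\end{claim}

\begin{proof}
Sample $h$ subsets independently. For each ordered pair of different samples, $|X\setminus X'|$ is binomial with parameters $N$ and $1/4$. By Hoeffding's inequality, it is smaller than $N/8$ with probability at most $e^{-N/32}$. Since $h^2e^{-N/32}<1$, some outcome has no such pair. In that outcome the samples are, in particular, distinct.
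\end{proof}

Our second use of interpolation removes the common edges of two members of $\cX$.

\begin{proof}[Proof of Lemma~\ref{lem:collision}]
By Claim~\ref{clm:good}, it suffices to treat the good layout fixed above. Consider the $h\times h$ matrix
\[
M(X,X')=K(X\setminus X',\,X'\setminus X)\qquad\text{for }X,X'\in\cX .
\]
If some entry off the diagonal is nonzero, then Claims~\ref{clm:kernel} and~\ref{clm:family} prove the lemma with $Y=X\setminus X'$ and $Y'=X'\setminus X$. Assume for contradiction that there is no such entry. Then $M=\kappa\cdot\Id$, where $\kappa=K(\emptyset,\emptyset)\ge D^{-2}$.

For any $X,X'\in\cX$, possibly equal, apply Lemma~\ref{lem:norm}(3) to $F=K_{X\setminus X',\,X'\setminus X}$ with $X_0=X\cap X'$ and $X_1=\emptyset$. We have $F(\emptyset)=M(X,X')$. For $J\subseteq X\cap X'$, we also have $F(X_0\sd J)=K(X\setminus J,X'\setminus J)$. By \eqref{eq:error},
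\begin{equation}
\label{eq:expand}
\Bigg|M(X,X')-\sum_{(I,J)\in\cP}(-1)^{|I\setminus J|}\,\one[I\subseteq X]\,\one[I\subseteq X']\,\big\langle v(X\setminus J),v(X'\setminus J)\big\rangle\Bigg|\le\eta .
\end{equation}
For $i\in\{1,2\}$ and $(I,J)\in\cP$, let $\Gamma_i^{I,J}$ be the Gram matrix of the $h$ vectors
\[
\one[I\subseteq X]\cdot v_i(X\setminus J),\qquad X\in\cX,
\]
where $v_1$ and $v_2$ come from Claim~\ref{clm:lowdim}. Put $M_i=\sum_{(I,J)\in\cP}(-1)^{|I\setminus J|}\,\Gamma_i^{I,J}$. Every value of $v_1$ is orthogonal to every value of $v_2$, so \eqref{eq:expand} says that
\[
\kappa\cdot\Id=M_1+M_2+M_3,
\]
where all entries of $M_3$ have absolute value at most $\eta$.

Each $\Gamma_1^{I,J}$ has rank at most $\dim\cV\le D^5$. By \eqref{eq:pairs}, $\rank M_1\le D^6\le h/2$, where we used $6/500<1/64$. Let $\Pi$ be the orthogonal projection onto the kernel of $M_1$. Then $M_1\Pi=0$ and $\tr\Pi\ge h/2$, which gives
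\[
\kappa h/2\le\tr(M_2\Pi)+\tr(M_3\Pi).
\]

Each $\Gamma_2^{I,J}$ is positive semidefinite, so Claim~\ref{clm:lowdim} yields
\[
0\le\tr(\Gamma_2^{I,J}\Pi)\le\tr\Gamma_2^{I,J}\le2D^{-4}h .
\]
Summing over $\cP$, we get $\tr(M_2\Pi)\le2D^{-3}h$. The entries of $\Pi$ have absolute value at most one, so $\tr(M_3\Pi)\le\eta h^2\le2^{-N}h\le D^{-3}h$. Altogether $\kappa\le6D^{-3}$. Since $D>6$, this contradicts $\kappa\ge D^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:finish}

Let $G^+(T,R)$ be the graph obtained from $G(\emptyset,T,R)$ by adding all edges between $Z_A$ and $Z_B$. The neighborhoods of the vertices in $V_A\cup V_B$ do not change, so $\msg(G^+(T,R))=\msg(G(\emptyset,T,R))$. We first check that the graphs we use satisfy the promise.

\begin{claim}
\label{clm:promise}
Every graph $G^+(T,R)$, and every graph $G(Y,T,R)$ with $|Y|\ge N/8$, is $\lfloor n/3\rfloor$-edge-connected.
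\end{claim}

\begin{proof}
Let $k=\lfloor n/3\rfloor$. Each of the sides $S$ and $\overline S$ has more than $k$ vertices, of which at least $k$ are adjacent to all the others on that side. Each side therefore induces a $k$-vertex-connected, and hence $k$-edge-connected, subgraph. So any cut that splits a side has at least $k$ edges. The only other cut is $(S,\overline S)$. It has $|Z_A||Z_B|\ge k$ edges in the first case and $|Y|\ge N/8\ge k$ edges in the second.
\end{proof}

Fix a deterministic algorithm that is correct on all $\lfloor n/3\rfloor$-edge-connected graphs. The two graphs in the conclusion of Lemma~\ref{lem:collision} cannot exist. Indeed, both would satisfy the promise by Claim~\ref{clm:promise}, and the referee would output the same spanning tree for them. This tree has an edge crossing $(S,\overline S)$, and that edge would belong to both of the disjoint sets $Y$ and $Y'$.

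It follows that, for at least half of the layouts, every value of $\msg(G^+(T,R))$ has probability less than $1/D$. Let $\ell=\lfloor N/1000\rfloor$. A tuple of $|V_A\cup V_B|\le n$ binary strings with total length at most $\ell$ can be written as a word of length $\ell+n$ over three symbols, using the third symbol for separators and padding. The number of such tuples is thus at most $3^{\ell+n}\le D/2$. For each of these layouts, the total length therefore exceeds $\ell$ with probability at least $1/2$.

Now choose the layout, $T$, and $R$ at random. The expected total length of the messages on $G^+(T,R)$ is at least $\ell/4=\Omega(n^2)$, and $G^+(T,R)$ always satisfies the promise. This proves the theorem for deterministic algorithms.

The distribution of $G^+(T,R)$ does not depend on the algorithm. For a zero-error algorithm, the same bound on the expectation therefore holds for every value of the shared random string. Averaging over that string, we find one promised graph on which the expected total length is at least $\ell/4$. \qed

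\section{Open Problems}
\label{sec:open}

The main remaining question is whether \emph{deciding} connectivity deterministically also takes $\Omega(n)$ bits per vertex. The published bounds are $\Omega(n^{1/3})$~\cite{RT26b} and $n/3+O(\log n)$~\cite{HL26}. Both graphs produced by Lemma~\ref{lem:collision} are connected. For the decision problem one would want a collision with $Y'=\emptyset$, and our rank argument does not control which entry of the matrix is nonzero.

A second question is the leading constant. We have not tried to optimize $c$, but our proof lets only a small fraction of the vertices be active, so it will not approach $1/2$. It is still unknown whether a spanning forest can be found deterministically with $(1/2-\varepsilon)n$ bits per vertex for some fixed $\varepsilon>0$.

Finally, one can allow $r$ rounds of broadcast and ask whether the exponent $1/r$ of~\cite{MT16} is optimal. Claim~\ref{clm:good} needs the message functions to be independent of the layout. This fails from the second round on, because the first round may reveal the layout.

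\end{document}
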